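\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\bM}{\mathbf{M}}
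\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\title[Rigidity of moduli of sections]{Rigidity of moduli of sections over the Fargues--Fontaine curve and an application to the linearization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of sections of a smooth adic space $Z$ over the Fargues--Fontaine curve determines $Z$ near every section whose normal bundle has slopes greater than $1$. Near such a section, every morphism to another moduli space of sections comes from a unique analytic map of the underlying spaces, which is algebraic in the quasi-projective case. As applications, we show that the smooth diamonds in the Jacobian criterion of Fargues--Scholze need not be locally isomorphic to their tangent Banach--Colmez spaces, already for $Z=\PP^1$, and that all morphisms of diamonds between Banach--Colmez spaces of slopes greater than $1$ are polynomial.
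\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linearization of moduli of sections}

For a holomorphic submersion onto a compact Riemann surface, the space of sections is locally isomorphic to $H^0(N)$ at any section whose normal bundle $N$ has $H^1(N)=0$ \cite{Kod62}. This paper is about the corresponding statement in $p$-adic geometry.

Fix a complete algebraically closed non-archimedean field $F$ of characteristic $p$, and let $X$ be the adic Fargues--Fontaine curve attached to $F$ and $\Q_p$. For a smooth adic space $Z\to X$, the \emph{moduli space of sections} is the functor
\[
\cM_Z(S)=\Mor_X(X_S,Z)
\]
on perfectoid spaces $S$ over $F$. If $Z=\Tot\cE$ is the total space of a vector bundle, this is the Banach--Colmez space $\BC(\cE)$. Let $\cM_Z^{\sm}$ be the locus of sections $s$ whose normal bundle $N_s=s^*T_{Z/X}$ has positive Harder--Narasimhan slopes. For quasi-projective $Z$, the Jacobian criterion \cite[Theorem IV.4.2]{FS21} says that $\cM_Z^{\sm}$ is a cohomologically smooth locally spatial diamond. It is one of the main geometric inputs of \cite{FS21}. It was applied to Rapoport--Zink spaces in \cite{IW20} and extended to stacks in \cite{Ham22}.

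Fargues and Scholze expect $\cM_Z^{\sm}$ to ``look infinitesimally like'' $\BC(N_s)$ \cite[\S IV.4]{FS21}. They do not obtain a direct comparison of the two spaces, and argue by deformation to the normal cone instead. In classical geometry the direct comparison is the implicit function theorem, whose analogue would be a positive answer to the following.

\begin{question}\label{question}
For $s\in\cM_Z^{\sm}(F)$, is the germ $(\cM_Z,s)$ isomorphic to the germ $(\BC(N_s),0)$?
\end{question}

Here a morphism of germs is a pointed morphism over $\Spd F$ defined on some open neighbourhood, up to shrinking. Using \'etale neighbourhoods gives the same notion (Remark \ref{rem:etale}). The germs in question are both cohomologically smooth of the same dimension. We show that the answer is nevertheless negative.

\begin{thm}[\S\ref{sec:lin}]\label{thm:lin}\hfill
\begin{enumerate}
\item Let $Z=\PP^1_X$. At no geometric point is the germ of $\cM_Z^{\sm}$ isomorphic to $(\BC(\cE),0)$, for any vector bundle $\cE$.
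\item Let $N$ be a vector bundle on $X$ with positive slopes, at least one of which is greater than $1$. There are uncountably many smooth projective $Z\to X$, each with a section $s$ such that $N_s\simeq N$, for which the germs $(\cM_Z,s)$ are pairwise non-isomorphic and are not isomorphic to any $(\BC(\cE),0)$.
\end{enumerate}
\end{thm}

The natural way to prove this is to show that $Z$ is not linear to second order along $s$. But an isomorphism of diamonds has no reason to be induced by a map of the spaces $Z$, or even to have a derivative, because perfectoid rings have no continuous derivations.

\begin{eg}\label{eg:disc}
All the spaces $\BC(\cO(1/n))$, $n\geq1$, are isomorphic to the perfectoid open unit disc. So the tangent space $\BC(N_s)$ is not an invariant of the diamond $\cM_Z$ in general. This example is one motivation for Howe's theory of inscribed v-sheaves, in which a differentiable structure is imposed as extra data \cite[\S1.1]{How25}.
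\end{eg}

\subsection{The rigidity theorem}

Our main result is that this flexibility disappears above slope $1$.

\begin{defn}
A \emph{germ over $X$} is a pair $(Z,s)$ of a smooth adic space $Z\to X$ and a section $s$. A morphism $(Z,s)\to(Z',s')$ is an $X$-morphism from an open neighbourhood of $s(X)$ to $Z'$ carrying $s$ to $s'$, up to shrinking.
\end{defn}

\begin{thm}[\S\ref{sec:rigid}]\label{thm:main}
Let $(Z,s)$ and $(Z',s')$ be germs over $X$. If all slopes of $N_s$ are greater than $1$, then
\[
\Mor\big((Z,s),(Z',s')\big)\longrightarrow\Mor\big((\cM_Z,s),(\cM_{Z'},s')\big)
\]
is a bijection.
\end{thm}

In particular, a morphism of diamonds $\cM_Z\to\cM_{Z'}$ has a canonical derivative $N_s\to N_{s'}$ at such a point, and among presentations with slopes greater than $1$ the tangent space depends only on the diamond. The inequality must be strict. The only endomorphisms of $(\Tot\cO(1),0)$ are the scalars in $\Q_p$, while the perfectoid disc has many more.

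By the theorem of Le Bras \cite{LB18}, extended to families in \cite{ALB21}, the $\Q_p$-\emph{linear} maps between Banach--Colmez spaces of positive slopes come from maps of vector bundles. We obtain a description of all maps.

\begin{thm}[\S\ref{sec:poly}]\label{thm:poly}
Let $\cE$ and $\cF$ be vector bundles on $X$, and assume that all slopes of $\cE$ are greater than $1$. Then
\[
\Mor_{\Spd F}\big(\BC(\cE),\BC(\cF)\big)=\bigoplus_{n\geq0}H^0(X,\Sym^n\cE^\vee\otimes\cF),
\]
and only finitely many summands are nonzero.
\end{thm}

The non-linear counterpart is a GAGA theorem. Let $X^{\alg}$ be the schematic curve.

\begin{thm}[\S\ref{sec:gaga}]\label{thm:gaga}
In Theorem \ref{thm:main}, suppose that $Z$ and $Z'$ are the analytifications of smooth quasi-projective $X^{\alg}$-schemes $\cZ$ and $\cZ'$. Then every morphism $(\cM_Z,s)\to(\cM_{Z'},s')$ is induced by a morphism of $X^{\alg}$-schemes $\cW\to\cZ'$, where $\cW\to\cZ$ is \'etale and is equipped with a lift of $s$.
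\end{thm}

The key step towards Theorem \ref{thm:main} is Theorem \ref{thm:functions}: a function on $\cM_Z$ with values in the untilt at a point $x\in X$ depends, locally, only on the value of the section at $x$. To see why, consider $\BC(\cO(2))$. It is the quotient of a two-dimensional perfectoid polydisc by a $\Q_p$-line of translations. By an argument going back to Tate \cite{Tat67}, such a translation moves all functions involving deep $p$-power roots of the coordinates, so these cannot occur in an invariant function.

In general $\cM_Z$ has no translations. We use the slope condition to map a perfectoid polydisc into each small ball of $\cM_Z$ in a way that is \emph{almost} invariant under one fixed translation. This bounds the oscillation of a function at one scale by its oscillation at the next smaller scale. The product of the losses converges, and continuity forces the oscillation to vanish. The comparison with a linear model at each scale is in the spirit of Campanato's method in elliptic regularity. Finally, a $p$-adic analytic family of sections assembles the resulting power series as $x$ varies.

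We only consider the curve attached to $\Q_p$, and we make no claim about Question \ref{question} when all slopes of $N_s$ are at most $1$.

\section{Recollection on the Fargues--Fontaine curve}

In this section we fix notation and describe $\cM_Z$ near a section by a Frobenius equation. The standard facts we recall can be found in \cite{FF18}, \cite[\S5]{KL15} and \cite[\S\S II.1--II.2]{FS21}.

\subsection{Period rings}

Normalize the absolute value of $F$ so that $1/p\in|F^\times|$. Throughout, $S=\Spa(R,R^+)$ is affinoid perfectoid over $F$, and $R$ carries its spectral norm. The letter $L$ denotes a complete algebraically closed extension of $F$, and also the space $\Spa(L,\cO_L)$. A map $L\to S$ is a \emph{geometric point}. Vectors and matrices carry the maximum norm.

For $\nu>0$ we have the Gauss norm
\[
\Big\|\sum[a_n]p^n\Big\|_\nu=\sup_n p^{-n}|a_n|^\nu,
\]
and $\|\ph(b)\|_\nu=\|b\|_{p\nu}$. The curve $X_S$ is obtained from the annulus $Y_{S,[1,p]}$ of radii $1\leq\nu\leq p$ by gluing its two ends along Frobenius. Put
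\[
B(S)=\cO(Y_{S,[1,p]}),\qquad B'(S)=\cO(Y_{S,[1,1]}),
\]
with the norms $\max(\|\cdot\|_1,\|\cdot\|_p)$ and $\|\cdot\|_1$. Restriction and $\ph$ are ring maps $B(S)\to B'(S)$ that do not increase norms. We omit restriction from the notation. The ring $B(L)$ is a principal ideal domain whose maximal ideals are the classical points, and the Gauss norms on $B(L)$ and $B'(L)$ are multiplicative.

Let $\Sigma$ be the set of classical points $x$ of $Y_F$ of radius $1<\nu(x)<p$. For $x\in\Sigma$, let $\cO_x(S)$ be the corresponding untilt of $R$, with $|p|=1/p$ and $|a^\sharp|=|a|^{\nu(x)}$, and put $C_x=\cO_x(F)$. Write $b\mapsto b(x)$ for the evaluation $B(S)\to\cO_x(S)$. Since $W(R^\circ)$ surjects onto $\cO_x(S)^\circ$, every $z\in\cO_x(S)$ has a lift of norm at most $p|z|$. The norm of an element of $B(S)$, $B'(S)$ or $\cO_x(S)$ is the supremum of its norms at the geometric points of $S$.

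A vector bundle $\cE$ of rank $r$ on $X$ becomes trivial over $B(F)$. It is therefore given by a matrix $A\in\mathrm{GL}_r(B'(F))$, in such a way that $R\Gamma(X_S,\cE)$ is the complex
\[
\ph-A\colon B(S)^r\longrightarrow B'(S)^r .
\]
The twist $\cE(n)$ has matrix $p^nA$. Every bundle is a sum of stable bundles $\cO(\lambda)$, and slopes add under tensor products. If all slopes of $\cE$ are positive, then $H^1(X_S,\cE)=0$ for every affinoid $S$ \cite[Theorem II.2.14, Proposition II.2.5]{FS21}.

The map $T\mapsto\log[T]$ is an isomorphism from $1+R^{\circ\circ}$ to $H^0(X_S,\cO(1))$. For $x\in\Sigma$, choose $\eps_x=(1,\zeta_p,\zeta_{p^2},\dots)\in C_x^\flat=F$ and put $t_x=\log[\eps_x]$. This element generates the kernel of $B(L)\to\cO_x(L)$ and is a unit in $B'(F)$. From $|\eps_x-1|^{\nu(x)}=p^{-p/(p-1)}$ we get
\begin{equation}\label{eq:eps}
p^{-2}\leq|\eps_x-1|\leq p^{-1/(p-1)}.
\end{equation}

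\begin{lemma}\label{lem:norms}\hfill
\begin{enumerate}
\item For $b\in B(L)$ we have $\|b\|=\sup_{x\in\Sigma}|b(x)|$.
\item If $|T-1|\leq\rho<1$, then $\|\log[T]\|$ is bounded in terms of $\rho$ alone.
\item The norms $\|t_x\|_1$ and $\|t_x\|_p$ lie between two positive constants independent of $x\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By density, assume that $b=\sum[a_n]p^n$ is a finite sum. Let $\nu\in(1,p)$ be rational, and let $x$ be the zero of $p-[a]$, where $a\in F$ and $|a|^\nu=1/p$. Then $b(x)=\sum(a_na^n)^\sharp$. For $a$ outside finitely many residue classes, $|\sum a_na^n|=\max|a_na^n|$, and then $|b(x)|=\|b\|_\nu$. Now let $\nu$ tend to $1$ and to $p$.

(2) Since $[T]-1\equiv[T-1]$ modulo $pW(R^\circ)$, we have $\|[T]-1\|_\nu\leq\max(1/p,\rho^\nu)$. Insert this in the logarithm series.

(3) The upper bound follows from (2). By \eqref{eq:eps}, $\|[\eps_x]-1\|_p\leq1/p$, so $\|[\eps_x^p]-1\|_p\leq p^{-2}$. The logarithm preserves norms in this range, and therefore
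\[
\|pt_x\|_p=\|[\eps_x^p]-1\|_p\geq|\eps_x-1|^{p^2}\geq p^{-2p^2}.
\]
Finally $\|t_x\|_1=p\|t_x\|_p$, because $\ph(t_x)=pt_x$.
\end{proof}

We will use the following standard construction. Given $S_k=\Spa(R_k,R_k^+)$ for $k\geq1$, let $R^+=\prod R_k^+$ and $R=R^+\otimes_{\cO_F}F$. Each $S_k$ is open and closed in the affinoid perfectoid space $S=\Spa(R,R^+)$. If $b_k\in B(S_k)$ and $\|b_k\|\to0$, the extensions by zero can be summed in $B(S)$. The sum equals $b_k$ on $S_k$ and vanishes at all points outside $\bigcup S_k$. We say that it is obtained by \emph{assembling} the $b_k$. The same applies to $B'$.

\subsection{Charts}

Let $(Z,s)$ be a germ over $X$ of relative dimension $r$. By Lemma \ref{lem:tube}, a neighbourhood of $s$ in the pullback of $Z$ to $Y_{F,[1,p]}$ is a relative polydisc, with coordinates $z=(z_1,\dots,z_r)$ vanishing on $s$. The gluing along Frobenius is then an $r$-tuple of convergent power series
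\[
\Phi(z)=Az+(\text{terms of degree}\geq2)
\]
over $B'(F)$, where $A$ is a matrix for $N_s$. Here \emph{convergent} means convergent on some polydisc. After rescaling $z$ by a power of $p$, we may assume that $\Phi$ converges on the unit polydisc and that its coefficients of degree at least $2$ have norm at most $1$. We call such a $\Phi$ a \emph{chart}.

A morphism of germs with charts $\Phi$ and $\Phi'$ is the same as a tuple $g$ of convergent power series over $B(F)$ such that
\begin{equation}\label{eq:morphism}
g(0)=0,\qquad\ph(g)\circ\Phi=\Phi'\circ g,
\end{equation}
where $\ph$ acts on coefficients. Expanding differences of monomials, we can write
\begin{equation}\label{eq:delta}
\Phi(z')-\Phi(z)=\Delta(z,z')(z'-z).
\end{equation}
The matrix $\Delta$ satisfies $\Delta(0,0)=A$, and its other coefficients have norm at most $1$. In particular it is $1$-Lipschitz on the unit polydisc.

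For $n\geq1$, define a subfunctor of $\cM_Z$, in which $s$ corresponds to $0$, by
\[
\bM_n(S)=\{u\in B(S)^r:\ \ph(u)=\Phi(u),\ \|u\|\leq p^{-n}\}.
\]

\begin{lemma}\label{lem:top}\hfill
\begin{enumerate}
\item Every $\bM_n$ contains an open neighbourhood of $s$ in $\cM_Z$, and every open neighbourhood of $s$ contains some $\bM_n$.
\item A morphism $f\colon\bM_n\to\cO_x$ is continuous on $\bM_n(L)$ for the norm topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z^\circ\subset Z$ be the image of a small polydisc in the chart. Its pullback to $Y_{F,[1,p]}$ is the union of that polydisc and of its transforms under the gluing at the two ends. So if the polydisc is small enough, then $\cM_{Z^\circ}\subset\bM_n$. The subfunctor $\cM_{Z^\circ}$ is open, because $|X_S|\to|S|$ is closed \cite[Proposition II.1.21]{FS21}.

Suppose that an open neighbourhood $U$ of $s$ contains no $\bM_k$, and choose $u_k\in\bM_k(S_k)$ not lying in $U(S_k)$. Assemble them to $u\in B(S)^r$. Checking on geometric points, we see that $u\in\bM_1(S)$. The closed subset $S\setminus u^{-1}(U)$ is contained in $\bigcup S_k$ and meets every $S_k$. This contradicts its quasi-compactness.

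(2) Let $u_k\to u$ in $\bM_n(L)$. Let $R$ be the perfectoid ring of convergent sequences in $L$, with idempotents $1_k$. Then $u+\sum1_k(u_k-u)$ lies in $\bM_n(\Spa(R,R^\circ))$. Its image under $f$ is a convergent sequence in $\cO_x(L)$, with terms $f(u_k)$ and limit $f(u)$.
\end{proof}

\begin{rem}\label{rem:etale}
Let $Z$ be quasi-projective. By Lemma \ref{lem:top}, the intersection of the quasi-compact open neighbourhoods of $s$ is $\Spa(F,\cO_F)$. Hence every \'etale neighbourhood of $s$ has a section over an open neighbourhood \cite[Proposition 11.23]{Sch17}.
\end{rem}

\section{Functions on moduli of sections}

In this section and the next we fix a germ $(Z,s)$ with chart $\Phi$, and assume that all slopes of $N=N_s$ are greater than $1$. Our goal here is the following.

\begin{thm}\label{thm:functions}
For every $m\geq1$ there is $k\geq m$ with the following property. For every $x\in\Sigma$ and every morphism $f\colon\bM_m\to\cO_x$, there is a rigid analytic function $g_x$ on the polydisc $\{|z|\leq p^{-k}\}$ over $C_x$ such that
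\[
f(u)=g_x(u(x))\quad\text{on }\bM_k,\qquad\sup|g_x|\leq\sup|f|.
\]
\end{thm}

It is important that $k$ depends neither on $x$ nor on $f$. Accordingly, $c$ will denote a constant, not always the same, that is independent of $x$, $f$, $S$, $L$ and of the scale $n$ introduced below.

\subsection{Uniform estimates}

\begin{lemma}\label{lem:uniform}
Let $\cE$ be a vector bundle of rank $d$ with positive slopes and matrix $A_\cE$. For all $S$ and all $w\in B'(S)^d$, the equation $(\ph-A_\cE)v=w$ has a solution with $\|v\|\leq c\|w\|$.
\end{lemma}

\begin{proof}
Otherwise, after scaling by powers of $p$, we find $w_k\in B'(S_k)^d$ with $\|w_k\|\leq p^{-k}$ for which every solution has norm at least $p^k$. Assemble them to $w\in B'(S)^d$. Since $H^1(X_S,\cE)=0$, there is a solution $v$ over $S$. Its restrictions to the $S_k$ have norm at most $\|v\|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:value}
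There is $c_0\geq1$ such that for all $x\in\Sigma$, all $S$, all $w\in B'(S)^r$ and all $z\in\cO_x(S)^r$, there is $v\in B(S)^r$ with
\[
(\ph-A)v=w,\qquad v(x)=z,\qquad\|v\|\leq c_0\max(\|w\|,|z|).
\]
\end{lemma}

\begin{proof}
Lift $z$ to $b$ with $\|b\|\leq p|z|$, and look for $v=b+t_xv'$. The equation becomes
\[
(p\ph-A)v'=t_x^{-1}\big(w-(\ph-A)b\big).
\]
Apply Lemma \ref{lem:uniform} to $N(-1)$, together with Lemma \ref{lem:norms}(3).
\end{proof}

Fix $n_0\geq1$ with $c_0p^{-n_0}\leq1/2$.

\begin{lemma}\label{lem:hensel}
Let $x\in\Sigma$.
\begin{enumerate}
\item Let $v\in B(S)^r$ with $\|v\|\leq p^{-n_0}$, and suppose that $\delta=\|\ph(v)-\Phi(v)\|$ satisfies $c_0\delta\leq p^{-n_0}$. Then there is $u\in\bM_{n_0}(S)$ with $u(x)=v(x)$ and $\|u-v\|\leq c_0\delta$.
\item Let $z\in\cO_x(S)^r$ with $c_0|z|\leq p^{-n_0}$. Then there is $u\in\bM_{n_0}(S)$ with $u(x)=z$ and $\|u\|\leq c_0|z|$.
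\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:value}, choose $w$ with $(\ph-A)w=\Phi(v)-\ph(v)$, $w(x)=0$ and $\|w\|\leq c_0\delta$. By \eqref{eq:delta},
\[
\ph(v+w)-\Phi(v+w)=\big(A-\Delta(v,v+w)\big)w,
\]
which has norm at most $p^{-n_0}c_0\delta\leq\delta/2$. Iterate and pass to the limit.

(2) Choose $v$ with $\ph(v)=Av$, $v(x)=z$ and $\|v\|\leq c_0|z|$. Then $\delta\leq\|v\|^2$, so $c_0\delta\leq\|v\|$, and (1) applies.
\end{proof}

Choose $h\geq2$ such that all slopes of $N$ are greater than $1+1/(h-1)$. As $H^0(X,\cO(1))$ is infinite-dimensional, we can choose
\[
\eps=(\eps_0,\dots,\eps_h)\in(1+\mathfrak m_F)^{h+1}
\]
such that the elements $t_i=\log[\eps_i]$ are linearly independent over $\Q_p$. The next lemma will produce maps from a polydisc that are invariant under translation by $\eps$.

\begin{lemma}\label{lem:relation}
After increasing $n_0$, the following holds. Let $A'$ be an $r\times r$ matrix over $B'(L)$ with $\|A'-A\|\leq p^{-n_0}$, and let $\lambda_0\in B(L)^r$ satisfy $p\ph(\lambda_0)=A'\lambda_0$. Then there are $\lambda_1,\dots,\lambda_h\in B(L)^r$ with
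\[
p\ph(\lambda_i)=A'\lambda_i,\qquad\sum_{i=0}^ht_i\lambda_i=0,\qquad\|\lambda_i\|\leq c\|\lambda_0\|.
\]
\end{lemma}

\begin{proof}
Two independent sections of $\cO(1)$ have different zeros, so $(t_1,\dots,t_h)\colon\cO^h\to\cO(1)$ is surjective. Its kernel $\cK$ has rank $h-1$, degree $-1$ and no nonzero sections. Thus $\cK\simeq\cO(-1/(h-1))$, and $\cK\otimes N(-1)$ has positive slopes.

For $\Lambda=B(L)$ or $B'(L)$, put
\[
K(\Lambda)=\Big\{(\mu_1,\dots,\mu_h)\in(\Lambda^r)^h:\ \sum t_i\mu_i=0\Big\}.
\]
This is a free direct summand of $\Lambda^{rh}$ defined over $B(F)$. The complex $p\ph-A\colon K(B(L))\to K(B'(L))$ computes the cohomology of $\cK\otimes N(-1)$. By Lemma \ref{lem:uniform}, every $w$ in its target has a preimage of norm at most $c\|w\|$. The operator $A'-A$ also maps $K(B(L))$ to $K(B'(L))$. If $cp^{-n_0}\leq1/2$, successive approximation gives the same conclusion for $p\ph-A'$.

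Choose $b_1,\dots,b_h\in B(F)$ with $\sum b_it_i=1$, and put $\lambda_i'=-b_it_0\lambda_0$. Since $\ph(t_i)=pt_i$,
\[
\sum_{i=1}^ht_i(p\ph-A')\lambda_i'=(\ph-A')\Big(\sum_{i=1}^ht_i\lambda_i'\Big)=-(\ph-A')(t_0\lambda_0)=0.
\]
Hence there is $\mu\in K(B(L))$ with $(p\ph-A')\mu=(p\ph-A')\lambda'$ and $\|\mu\|\leq c\|\lambda_0\|$. Take $\lambda_i=\lambda_i'-\mu_i$.
\end{proof}

\subsection{Almost invariant functions on a perfectoid polydisc}

Put $\sigma=\max(p^{-1/p},|\eps_0-1|,\dots,|\eps_h-1|)$, and fix $\rho\in|F^\times|$ with $\sigma<\rho<1$. Let
\[
P_L=\{T=(T_0,\dots,T_h):\ |T_i-1|\leq\rho\}
\]
be the perfectoid closed polydisc over $L$. It is a group under multiplication. It contains $\eps$ and, by \eqref{eq:eps}, the points
\[
\zeta_{x,n}=(\eps_x^{p^n},1,\dots,1)\qquad(x\in\Sigma,\ n\geq0).
\]
For a function $G$ on $P_L$, put $(\gamma G)(T)=G(\eps T)$. The following is a variant of Tate's estimate for $\gamma-1$ \cite[\S3]{Tat67}. What matters is that the constant tends to $1$ quickly.

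\begin{prop}\label{prop:tate}
There are $\theta\geq1$ and $e\geq1$ such that for all $L$, all $x\in\Sigma$, all $G\in\cO_x(P_L)$ and all $n\geq e$,
\[
|G(\zeta_{x,n})-G(1)|\leq\theta^{1/p^n}\,|\gamma G-G|.
\]
\end{prop}

\begin{proof}
Write $\nu=\nu(x)$, $\rho_j=\rho^{\nu/p^j}$ and $\tau_j=(T^{1/p^j})^\sharp$, the last being an $(h+1)$-tuple. By the choice of $\sigma$,
\[
\rho_j>\sigma^{\nu/p^j}\geq1/p\qquad(j\geq0).
\]

We first decompose $\cO_x(P_L)$. It has the orthogonal basis $((T-1)^a)^\sharp$, $a\in\Z[1/p]_{\geq0}^{h+1}$, over $\cO_x(L)$. The entries of $\tau_j-1$ are congruent modulo $p$ to those of $((T-1)^{1/p^j})^\sharp$, which have norm $\rho_j$. So each monomial in $\tau_j-1$ equals the corresponding basis vector up to a relative error at most $1/(p\rho_0)<1$. This has three consequences.
\begin{itemize}
\item The closed subalgebra $R_j$ generated by $\tau_j$ is the algebra of the rigid polydisc $|\tau_j-1|\leq\rho_j$.
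\item The increasing union of the $R_j$ is dense.
\item For $l\geq j$, the monomials $(\tau_l-1)^b$ with $0\leq b_i<p^{l-j}$ form an orthogonal basis of $R_l$ over $R_j$. Their norms lie in $[\rho_j^{h+1},1]$.
\end{itemize}
The bases $(\tau_l-1)^b$ and $\tau_l^b$ differ by a matrix that is invertible over $\Z$. Hence every $G\in\bigcup R_l$ is uniquely a finite sum
\[
G=\sum_a(T^a)^\sharp G_a,\qquad a\in\big(\Z[1/p]\cap[0,p^{-j})\big)^{h+1},\quad G_a\in R_j,
\]
and
\begin{equation}\label{eq:almost}
\rho_j^{h+1}\max_a|G_a|\leq|G|\leq\max_a|G_a|.
\end{equation}
By density it suffices to treat such $G$.

The automorphism $\gamma$ preserves $R_j$, and it moves $\tau_j$ by at most $\sigma^{\nu/p^j}$. So
\begin{equation}\label{eq:slow}
|\gamma H-H|\leq(\sigma/\rho)^{\nu/p^j}|H|\qquad(H\in R_j).
\end{equation}
Let $\eta$ be the minimum of $|\eps^b-1|$ over $b\in\Z_p^{h+1}\setminus p\Z_p^{h+1}$, where $\eps^b=\prod\eps_i^{b_i}$. It is positive, by compactness and the independence of the $t_i$. Choose $e\geq1$ with $\eta^{1/p^e}>\sigma/\rho$, and take $j=n-e$.

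Suppose that $a\notin p^{-n}\Z^{h+1}$. Then
\[
|\eps^a-1|^\nu\geq\eta^{\nu/p^n}>(\sigma/\rho)^{\nu/p^j}>1/p,
\]
and in particular $|(\eps^a)^\sharp-1|=|\eps^a-1|^\nu$. The $a$-th component of $\gamma G-G$ is
\[
\big((\eps^a)^\sharp-1\big)\gamma G_a+(\gamma G_a-G_a).
\]
By \eqref{eq:slow} its norm is at least $\eta^{\nu/p^n}|G_a|$. So \eqref{eq:almost} gives
\[
|G_a|\leq\eta^{-\nu/p^n}\rho_j^{-(h+1)}|\gamma G-G|\leq\theta^{1/p^n}|\gamma G-G|,\qquad\theta=\eta^{-p}\rho^{-(h+1)p^{e+1}}.
\]
The terms with $a\in p^{-n}\Z^{h+1}$ lie in $R_n$. They take the same value at $1$ and at $\zeta_{x,n}$, because $\eps_x^\sharp=1$. This proves the inequality.
\end{proof}

\subsection{Factorization through evaluation}

We may assume $m\geq n_0$ in Theorem \ref{thm:functions}. Fix $x$ and $f\colon\bM_m\to\cO_x$. An \emph{$n$-pair} over $L$ is a pair $u,u'\in\bM_m(L)$ such that
\[
u(x)=u'(x),\qquad\|u-u'\|\leq p^{-4n}.
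\]
For $u\in\bM_m(L)$, let $\omega_n(u)\in[0,\infty]$ be the supremum of $|f(w)-f(w')|$ over all $(n+1)$-pairs $(w,w')$, over all extensions of $L$, such that $\|w-u\|\leq p^{-n}$.

\begin{prop}\label{prop:step}
There is $n_1\geq\max(m,e)$, independent of $x$ and $f$, such that for $n\geq n_1$ every $n$-pair satisfies
\[
|f(u)-f(u')|\leq\theta^{1/p^n}\omega_n(u).
\]
\end{prop}

\begin{proof}
Put $A'=\Delta(u,u')$. Then $\|A'-A\|\leq p^{-n_0}$ and $\ph(u'-u)=A'(u'-u)$. Since $u'-u$ vanishes at $x$, we can write
\[
u'-u=p^nt_x\lambda_0,\qquad\lambda_0\in B(L)^r.
\]
Then $p\ph(\lambda_0)=A'\lambda_0$. By multiplicativity of the Gauss norms and Lemma \ref{lem:norms}(3), $\|\lambda_0\|\leq cp^{-3n}$. Take $\lambda_1,\dots,\lambda_h$ from Lemma \ref{lem:relation}, and define
\[
v=u+\sum_{i=0}^h\log[T_i]\,\lambda_i\in B(P_L)^r.
\]
By construction and Lemma \ref{lem:norms}(2),
\begin{equation}\label{eq:v}
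v(1)=u,\qquad v(\zeta_{x,n})=u',\qquad v(\eps T)=v(T),\qquad\|v-u\|\leq cp^{-3n}.
\end{equation}
Moreover $\ph(v-u)=A'(v-u)$, so that
\[
\ph(v)-\Phi(v)=\big(\Delta(u,u')-\Delta(u,v)\big)(v-u)
\]
has norm at most $cp^{-6n}$. For $n$ larger than a constant $n_1$, Lemma \ref{lem:hensel}(1) therefore gives $\psi\in\bM_m(P_L)$ with
\[
\psi(x)=v(x),\qquad\|\psi-v\|\leq p^{-4n-4},\qquad\|\psi-u\|\leq p^{-n}.
\]

Let $G=f(\psi)\in\cO_x(P_L)$, and write $\psi_T$ for the value of $\psi$ at a geometric point $T$ of $P_L$. By \eqref{eq:v}, each of
\[
(\psi_T,\psi_{\eps T}),\qquad(\psi_1,u),\qquad(\psi_{\zeta_{x,n}},u')
\]
is an $(n+1)$-pair whose first member is within $p^{-n}$ of $u$. Hence $|\gamma G-G|$, $|G(1)-f(u)|$ and $|G(\zeta_{x,n})-f(u')|$ are all at most $\omega_n(u)$. Conclude by Proposition \ref{prop:tate} and the ultrametric inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
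We first claim that $f(u)=f(u')$ for every $n_1$-pair. Suppose not. Applying Proposition \ref{prop:step} repeatedly, we find $n$-pairs $(u_n,u_n')$ for all $n\geq n_1$, over an increasing sequence of fields and starting with $(u,u')$, such that
\[
\|u_{n+1}-u_n\|\leq p^{-n},\qquad|f(u_{n+1})-f(u'_{n+1})|\geq(2\theta)^{-1/p^n}|f(u_n)-f(u_n')|.
\]
As $\sum p^{-n}$ converges, the numbers $|f(u_n)-f(u_n')|$ are bounded below by a positive constant. Let $L$ be the completed union of the fields. The sequences $u_n$ and $u_n'$ converge to the same element of $\bM_m(L)$. This contradicts Lemma \ref{lem:top}(2) and proves the claim.

Checking on geometric points, we see that for $u\in\bM_{4n_1}(S)$ the element $f(u)$ depends only on $u(x)$. Choose $k$ with $c_0p^{-k}\leq p^{-4n_1}$, and let $D=\{|z|\leq p^{-k}\}$ over $C_x$. By Lemma \ref{lem:hensel}(2), every $z\in D^\diamond(S)$ is of the form $u(x)$ with $u\in\bM_{4n_1}(S)$. Thus $z\mapsto f(u)$ is a well-defined morphism $D^\diamond\to(\mathbb A^1_{C_x})^\diamond$ over $\Spd C_x$. The diamond functor is fully faithful on seminormal rigid spaces over $C_x$ \cite[Proposition 10.2.3]{SW20}, so this morphism is a rigid analytic function $g_x$. Its values are values of $f$, and $f(u)=g_x(u(x))$ at all geometric points of $\bM_k$. This finishes the proof.
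\end{proof}

\section{Rigidity of moduli of sections}\label{sec:rigid}

In this section we prove Theorem \ref{thm:main}. It remains to show that the series $g_x$ vary analytically with $x$. For this we need a family of sections that sweeps out a neighbourhood of $s$. It is constructed as in \cite{Kod62}, with parameters in $\Z_p$.

\begin{lemma}\label{lem:kodaira}
Let $k\geq n_0$. There is $\kappa\in B(F)\langle y_1,\dots,y_q\rangle^r$ with
\[
\kappa(0)=0,\qquad\|\kappa\|\leq p^{-k},\qquad\ph(\kappa)=\Phi\circ\kappa,
\]
and a $q$-tuple $\chi$ of convergent power series over $B(F)$ with $\chi(0)=0$ and $\kappa(\chi(z))=z$. In particular, $\kappa(y)\in\bM_k(F)$ for all $y\in\Z_p^q$.
\end{lemma}

\begin{proof}
Since $H^1(X,N(-1))=0$, the global sections of $N$ surject onto its fibre at every classical point. So there are solutions $v_1,\dots,v_q$ of $\ph(v)=Av$ that generate $B(F)^r$, and we scale them to have norm at most $p^{-k}$. Starting from $\sum y_iv_i$, run the iteration of Lemma \ref{lem:hensel}(1) in $B(F)\langle y\rangle^r$ with its Gauss norm, solving the linear equations one coefficient at a time. The errors, and hence the corrections, have no terms of degree less than $2$. The limit $\kappa$ therefore has linear part $\sum y_iv_i$.

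Let $J$ be a linear right inverse of this linear part. Then $\kappa\circ J$ is tangent to the identity, so it has a convergent inverse. Take $\chi=J\circ(\kappa\circ J)^{-1}$.
\end{proof}

We will use that a power series with coefficients in a $\Q_p$-Banach space is zero if it converges and vanishes on $p^n\Z_p^q$ for some $n$. Composing with $\kappa$ and then with $\chi$, we deduce:
\begin{equation}\label{eq:dense}
\text{a convergent series over $B(F)$ or $B'(F)$ that vanishes on some $\bM_n(F)$ is zero.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a chart $\Phi'$ for $(Z',s')$, of dimension $r'$, with associated subfunctors $\bM_n'$. Injectivity follows from Lemma \ref{lem:top}(1) and \eqref{eq:dense}.

Let $f\colon(\cM_Z,s)\to(\cM_{Z'},s')$ be a morphism of germs. By Lemma \ref{lem:top}(1), it restricts to $f\colon\bM_m\to\bM_1'$ for some $m\geq n_0$. Apply Theorem \ref{thm:functions} to the coordinates of $u\mapsto f(u)(x)$. We obtain $k$, and for each $x\in\Sigma$ a tuple $g_x$ of analytic functions bounded by $1$ on $\{|z|\leq p^{-k}\}$, such that
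\[
f(u)(x)=g_x(u(x))\qquad\text{on }\bM_k.
\]
Take $\kappa$ and $\chi$ from Lemma \ref{lem:kodaira}, and let $\kappa_x$ and $\chi_x$ be obtained by evaluating their coefficients at $x$. Write
\[
g_x\circ\kappa_x=\sum_\alpha H_{\alpha,x}y^\alpha,\qquad|H_{\alpha,x}|\leq1.
\]

Let $\Pi$ be the Banach space of bounded families in $\prod_{x\in\Sigma}C_x$. By Lemma \ref{lem:norms}(1), $B(F)$ embeds isometrically in $\Pi$, so it is a closed subspace. Put $H_\alpha=(H_{\alpha,x})_x\in\Pi^{r'}$ and $H=\sum H_\alpha y^\alpha$. For $y\in p\Z_p^q$ this series converges, and
\[
H(y)=f(\kappa(y))\in B(F)^{r'}.
\]
So the image of $H$ over $\Pi/B(F)$ is zero. In other words, $H$ is a convergent series over $B(F)$.

Define $g=H\circ\chi$. Evaluating its coefficients at $x$ gives $g_x\circ\kappa_x\circ\chi_x=g_x$. Choose $n\geq k$ so that $g$ converges on $\{|z|\leq p^{-n}\}$. For $u\in\bM_n(L)$, the elements $f(u)$ and $g(u)$ have the same value at every $x\in\Sigma$, so they are equal by Lemma \ref{lem:norms}(1). Hence $f=g$ on $\bM_n$, and in particular $g(0)=0$.

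Finally, for $u\in\bM_n(F)$ with $n$ large,
\[
\Phi'(g(u))=\ph(g(u))=\ph(g)(\ph(u))=\ph(g)(\Phi(u)).
\]
By \eqref{eq:dense}, $g$ satisfies \eqref{eq:morphism}. So it defines a morphism $(Z,s)\to(Z',s')$ inducing $f$.
\end{proof}

\section{Applications of the rigidity theorem}

\subsection{Morphisms of Banach--Colmez spaces}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Use the linear charts $A$ and $A'$ of $\Tot\cE$ and $\Tot\cF$. Equation \eqref{eq:morphism} says that each homogeneous part $g_n$ of $g$ satisfies $\ph(g_n)(Az)=A'g_n(z)$. This means that $g_n$ is a section of $\Sym^n\cE^\vee\otimes\cF$. For large $n$ this bundle has negative slopes, and hence no nonzero sections. So, by Theorem \ref{thm:main}, a morphism $f\colon\BC(\cE)\to\BC(\cF)$ agrees near $0$ with a unique polynomial map. Subtracting it, we may assume that $f$ vanishes near $0$, and we must show that $f=0$.

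For $j\geq0$ and $x\in\Sigma$, apply Theorem \ref{thm:functions} to the coordinates of $u\mapsto f(p^{-j}u)(x)$ on $\bM_1$. We get analytic functions that compute these coordinates on $\bM_k$, with $k$ independent of $j$ and $x$. By Lemma \ref{lem:hensel}(2) they vanish on a small polydisc, so they are zero. By Lemma \ref{lem:norms}(1), $f$ vanishes on $p^{-j}\bM_k$ for every $j$. These subfunctors exhaust $\BC(\cE)$ on affinoids.
\end{proof}

\subsection{Failure of linearization}\label{sec:lin}

We need two preparations. The first removes factors of small slope.

\begin{lemma}\label{lem:cancel}
Let $(Z,s)$ and $(Z',s')$ be germs whose normal bundles have slopes greater than $1$, and let $\cG$ and $\cG'$ be vector bundles with slopes at most $1$. If
\[
\big(\cM_Z\times\BC(\cG),(s,0)\big)\simeq\big(\cM_{Z'}\times\BC(\cG'),(s',0)\big),
\]
then $(Z,s)\simeq(Z',s')$.
\end{lemma}

\begin{proof}
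The lowest-order term of a nonzero morphism $(Z,s)\to(\Tot\cG',0)$ would be a nonzero section of $\Sym^nN_s^\vee\otimes\cG'$ with $n\geq1$. This bundle has negative slopes. So, by Theorem \ref{thm:main}, every morphism $(\cM_Z,s)\to(\BC(\cG'),0)$ is zero. The given isomorphism therefore maps the germ of $\cM_Z\times0$ into $\cM_{Z'}\times0$. The same argument applies to its inverse. Hence $(\cM_Z,s)\simeq(\cM_{Z'},s')$, and we apply Theorem \ref{thm:main} again.
\end{proof}

The second is a computation of the classical second-order obstruction to linearizing a neighbourhood, cf.\ \cite{Gra62}. Let $N$ be a vector bundle of rank $r$. For $\xi\in\Ext^1(N,\cO)$, let
\[
0\to\cO\to\cV_\xi\to N\to0
\]
be the corresponding extension, and let $Z_\xi$ be the bundle of lines in $\cV_\xi$. The subbundle $\cO$ is a section $s_\xi$ with normal bundle $N$. Note that $(Z_0,s_0)\simeq(\Tot N,0)$.

\begin{prop}\label{prop:projective}
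The germs $(Z_\xi,s_\xi)$ and $(Z_{\xi'},s_{\xi'})$ are isomorphic if and only if $\xi$ and $\xi'$ lie in the same $\Aut(N)$-orbit.
\end{prop}

\begin{proof}
The ``if'' direction is clear. Using it, we reduce to showing that $\xi=\xi'$ when there is an isomorphism $g$ inducing the identity on $N$.

Sections of $\cV_\xi$ are pairs $(v_0,v)$ with $\ph(v_0)=v_0+\beta v$ and $\ph(v)=Av$, for some row vector $\beta$ over $B'(F)$. The class $\xi$ is the class of $\beta$ modulo the vectors $\ph(\alpha)A-\alpha$, with $\alpha$ a row vector over $B(F)$. In the coordinate $z=v/v_0$, the gluing of $Z_\xi$ is
\[
\Phi(z)=\frac{Az}{1+\beta z}.
\]
Let $\beta'$ correspond to $\xi'$, and write $g(z)=z+Q(z)+\cdots$ with $Q$ quadratic. The quadratic terms of \eqref{eq:morphism} give
\[
\big((\beta-\beta')z\big)\,z=A^{-1}\ph(Q)(Az)-Q(z).
\]
Take the divergence with respect to $z$, and write $\operatorname{div}Q=(r+1)\alpha z$. The left side gives $(r+1)(\beta-\beta')z$. The right side gives $(r+1)(\ph(\alpha)A-\alpha)z$. Thus $\xi=\xi'$.
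\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We start with (2). Write $N=N_1\oplus N_2$, where $N_1\neq0$ has slopes greater than $1$ and $N_2$ has slopes at most $1$. For $\xi\in\Ext^1(N_1,\cO)$, let $Z$ be the product over $X$ of $Z_\xi$ and the bundle of lines in $\cO\oplus N_2$, with its evident section $s$. Then $N_s=N$, and $(\cM_Z,s)$ is the germ of $\cM_{Z_\xi}\times\BC(N_2)$. By Lemma \ref{lem:cancel} and Proposition \ref{prop:projective}, this germ determines the $\Aut(N_1)$-orbit of $\xi$.

Suppose that it is isomorphic to $(\BC(\cE),0)$. Decompose $\cE=\cE_1\oplus\cE_2$ in the same way. Lemma \ref{lem:cancel} gives $(Z_\xi,s_\xi)\simeq(\Tot\cE_1,0)$. Then $\cE_1\simeq N_1$, and $\xi=0$ by Proposition \ref{prop:projective}.

It remains to count orbits. Let $N'\subset N_1$ be the summand of largest slope. It is preserved by $\Aut(N_1)$, and $\Ext^1(N_1,\cO)\to\Ext^1(N',\cO)$ is surjective. The algebra $\mathrm{End}(N')$ is finite-dimensional over $\Q_p$, so each orbit in $\Ext^1(N',\cO)$ lies in a finite-dimensional subspace. On the other hand $\Ext^1(N',\cO)=H^1(X,N'^\vee)$ has uncountable dimension, being a quotient of a nonzero finite length $B_{\mathrm{dR}}^+$-module by a finite-dimensional $\Q_p$-subspace. Hence there are uncountably many nonzero orbits.

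For (1), we may replace $F$ by the field of the geometric point. A section of $\PP^1_X$ is a line subbundle $\cO(-d)\subset\cO^2$, and its normal bundle is $\cO(2d)$. It lies in $\cM_Z^{\sm}$ exactly when $d\geq1$. In that case $2d>1$, and $\cO(-d)$ is not a direct summand of $\cO^2$. So the germ is $(Z_\xi,s_\xi)$ with $\xi\neq0$, and the argument above applies with $N_2=0$.
\end{proof}

\subsection{GAGA for morphisms of germs}\label{sec:gaga}

By Theorem \ref{thm:main}, what is left to prove is that an analytic map defined near a section with positive normal bundle is algebraic. Over an ordinary curve, statements of this kind go back to Hartshorne \cite{Har68}. We use the slope argument of Bost \cite{Bos01} and the normalization argument of Artin--Mazur \cite{AM65}. Recall that $X^{\alg}$ is a Dedekind scheme over $\Q_p$, hence excellent, and that $X^{\alg}$ and $X$ have equivalent categories of vector bundles \cite[Proposition II.2.7]{FS21}.

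\begin{proof}[Proof of Theorem \ref{thm:gaga}]
Let $g\colon(Z,s)\to(Z',s')$ be the morphism given by Theorem \ref{thm:main}. By the equivalence for vector bundles, $s$ and $s'$ are algebraic. The structure sheaves of their infinitesimal neighbourhoods are vector bundles on the curve, so $g$ also induces a morphism $\widehat\cZ\to\cZ'$ from the formal completion along $s$. Embed $\cZ\times\cZ'$ in a projective space $\PP$ over $X^{\alg}$. Let $\iota\colon\widehat\cZ\to\PP$ be the graph of $g$, let $\Gamma\subset\PP$ be its Zariski closure, which is integral, and let $\cL$ be the restriction of $\iota^*\cO(1)$ to $s$.

We claim that the generic fibre of $\Gamma\to X^{\alg}$ has dimension at most $r=\rk N_s$. Let $\cP_d$ be the trivial bundle of forms of degree $d$, and let $\cP_d^i$ be the subbundle of forms whose pullback by $\iota$ vanishes to order at least $i$ along $s$. This decreasing filtration stabilizes at the degree $d$ part $\cP_d^\infty$ of the ideal of $\Gamma$. The bundle $\cE_d=\cP_d/\cP_d^\infty$ is globally generated, so $\deg\cE_d\geq0$. The quotient $\cP_d^i/\cP_d^{i+1}$ embeds in $\Sym^iN_s^\vee\otimes\cL^{d}$, whose slopes are at most $d\deg\cL-i$. If $r_i$ is the rank of this quotient, we get
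\[
0\leq\deg\cE_d\leq\sum_ir_i\,(d\deg\cL-i).
\]
Hence the indices $i\leq2d\deg\cL$ account for at least half of $\rk\cE_d=\sum r_i$. Since $r_i\leq\rk\Sym^iN_s^\vee$, it follows that
\[
\rk\cE_d\leq2\,(2d\deg\cL+1)^r.
\]
The left side is the Hilbert function of the generic fibre of $\Gamma$, so the claim follows.

Let $\cW$ be the normalization of $\Gamma\cap(\cZ\times\cZ')$. Since $\widehat\cZ$ is regular and $\iota$ is dominant onto $\Gamma$, the map $\iota$ lifts to $\cW$. In particular $s$ lifts to a section $\tilde s$. For a closed point $y\in X^{\alg}$ we obtain maps
\[
\widehat\cO_{\cZ,s(y)}\longrightarrow\widehat\cO_{\cW,\tilde s(y)}\longrightarrow\widehat\cO_{\cZ,s(y)}
\]
whose composite is the identity. The middle ring is a domain, by normality and excellence, and it has dimension at most $r+1$ by the claim. It surjects onto a ring of dimension $r+1$, so both maps are isomorphisms. Thus $\cW\to\cZ$ is \'etale along $\tilde s$, and we replace $\cW$ by the \'etale locus.

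The analytification of $\cW\to\cZ$ is an isomorphism of germs, because in charts it is a convergent series with invertible linear part. Under this isomorphism, the projection $\cW\to\cZ'$ has the same Taylor series along the section as $g$. It therefore induces $g$.
\end{proof}

\appendix

\section{Tubular neighbourhoods}

We prove the existence of the coordinates used to define charts. Put $V=Y_{F,[1,p]}$. The relative polydiscs of radius $p^{-n}$ over a quasi-compact open subset of $V$ form a basis of neighbourhoods of the zero section.

\begin{lemma}\label{lem:tube}
Let $Z\to V$ be smooth, with a section $s$. Then some open neighbourhood of $s(V)$ is isomorphic over $V$ to the relative unit polydisc $\mathbb B^r_V$, with $s$ corresponding to the zero section.
\end{lemma}

\begin{proof}
The conormal module of $s$ is free, as $B(F)$ is a principal ideal domain. Fix a basis. Locally on $V$, a neighbourhood of $s$ is \'etale over a relative polydisc. After an affine change of coordinates, the coordinates vanish on $s$ and induce the chosen basis. By the inverse function theorem, they identify a smaller neighbourhood with a polydisc. We obtain a finite rational cover $(V_\alpha)$ of $V$, and coordinates $z_\alpha$ over $V_\alpha$ whose transition maps are tangent to the identity.

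Let $0<\delta<1$. After rescaling all $z_\alpha$ by the same power of $p$, the transition maps converge on the unit polydisc and are within $\delta$ of the identity in the Gauss norm. They are then automorphisms of the unit polydisc. So the unit polydiscs glue to an open subspace $Z^\circ\subset Z$ with $Z^\circ|_{V_\alpha}\simeq\mathbb B^r_{V_\alpha}$.

On each intersection of the $V_\alpha$, use the coordinates with the smallest index. The ordered \v Cech complex of $\cO_{Z^\circ}$ then has the same terms as that of $\cO_{\mathbb B_V^r}$, and their differentials $d'$ and $d$ satisfy $\|d'-d\|\leq\delta$. Apply Tate acyclicity and the open mapping theorem on $V$ to each coefficient. This gives $c\geq1$, independent of $\delta$, such that every $d$-cocycle $a$ of positive degree is $db$ with $\|b\|\leq c\|a\|$. Choose $\delta<1/c$.

Let $a$ be a $d'$-cocycle of degree $1$. Then $\|da\|\leq\delta\|a\|$, so $a$ is within $c\delta\|a\|$ of a $d$-cocycle. Hence there is $b$ with $\|b\|\leq c\|a\|$ and $\|a-d'b\|\leq c\delta\|a\|$. Iterating, we can arrange that $a=d'b$ with $\|b\|\leq c\|a\|$.

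Apply this to the differences $z_\alpha-z_\beta$, which have norm at most $\delta$. We obtain functions $z$ on $Z^\circ$ with $\|z-z_\alpha\|\leq c\delta<1$. The map $z\colon Z^\circ\to\mathbb B_V^r$ is an isomorphism over each $V_\alpha$, hence an isomorphism. Finally, replace $z$ by $z-s^*z$.
\end{proof}

\end{document}
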